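\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{The law of CLE percolation interfaces from two martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color the loops of a $\CLE_{\kappa'}$, $\kappa'\in(4,8)$, red or blue with probabilities $p$ and $1-p$. Miller, Sheffield and Werner showed that the interface between the colors is an $\SLE_\kappa(\rho;\kappa-6-\rho)$ with $\kappa=16/\kappa'$, and later computed $\rho$ by means of Liouville quantum gravity. We give a short proof of their formula, for all $p$ and $\kappa'$, by It\^o calculus. One martingale bounds the probability of a one-arm event from above in terms of $p$, and another bounds it from below in terms of $\rho$. This gives an inequality, and its mirror image is the opposite inequality. The relation $q=4\cos^2(4\pi/\kappa')$ in the continuum Edwards--Sokal coupling follows.
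\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the two formulas for conformal loop ensembles (CLE) that Miller, Sheffield and Werner state as Theorems 1.2 and 1.3 of \cite{MSW21}. We start with an example, then state the formulas, and then describe the argument and its sources.

\subsection{An arm exponent for colored $\CLE_6$}

Take the outermost loops of a $\CLE_{\kappa'}$ in the upper half-plane, with $\kappa'\in(4,8)$. Independently of the others, each loop is made red with probability $p$ and blue otherwise. Touching loops of the same color form clusters. By \cite{MSW17}, the red clusters attached to $\R_-$ and the blue clusters attached to $\R_+$ are separated by a simple curve $\eta$ from $0$ to $\infty$, which we call the \emph{interface}. The case $\kappa'=6$ corresponds to coloring the clusters of critical percolation.

\begin{coro}\label{cor:six}
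Let $\kappa'=6$ and $p\in(0,1)$. For $R\ge1$, the probability that $\eta$ gets to distance $R$ from the origin before it touches $(-\infty,-1]$ lies between two positive constants times $R^{-u(p)}$, where
\[
u(p)=\frac{(1-3\lambda)(2-3\lambda)}{6},\qquad \lambda=\frac1\pi\arctan\frac{p\sqrt3}{2-p}.
\]
\end{coro}

This is the half-plane red one-arm exponent found in \cite{MSW21}; see \cite{KSL} for its transfer to lattice models. In our proof the arctangent comes from the ratio of two Beta integrals, one for each color.

\subsection{The relation between $p$ and $\rho$, and the value of $q$}

Let $\kappa=16/\kappa'$. It is proved in \cite{MSW17} that $\eta$ is an $\SLE_\kappa(\rho;\kappa-6-\rho)$ for some $\rho=\rho(p)\in[-2,\kappa-4]$. That paper identifies $\rho$ only for $p=0$, $1/2$ and $1$. The general answer is the following.

\begin{theo}[{\cite[Theorem 1.3]{MSW21}}]\label{thm:main}
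For all $\kappa'\in(4,8)$ and $p\in[0,1]$,
\begin{equation}\label{eq:main}
p=\frac{\sin(\pi(\rho+2)/2)}{\sin(\pi(\rho+2)/2)+\sin(\pi(\kappa-4-\rho)/2)}.
\end{equation}
Equivalently, with the arctangent taken in $[0,\pi)$,
\[
\rho+2=\frac2\pi\arctan\left(\frac{\sin(\pi\kappa/2)}{1+\cos(\pi\kappa/2)-1/p}\right).
\]
\end{theo}

One value of $p$ is special when $\kappa'\in(4,6)$. Color the clusters of a nested $\CLE_{\kappa'}$ with wired boundary conditions red with probability $p$ and blue otherwise, but force the boundary cluster to be red. Theorem 7.10 of \cite{MSW17} states that if $\rho(p)=-\kappa/2$, then the red component of the boundary is a $\CLE_\kappa$ carpet. By analogy with the Edwards--Sokal coupling, this value of $p$ is written $1/q(\kappa')$.

\begin{theo}[{\cite[Theorem 1.2]{MSW21}}]\label{thm:q}
For all $\kappa'\in(4,6)$, one has $q(\kappa')=4\cos^2(4\pi/\kappa')$.
\end{theo}

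\subsection{Two martingales for one event}

Everything will follow from estimating the probability of
\[
A_R:=\{\eta\text{ reaches the circle }|z|=R\text{ before it hits }[1,\infty)\}
\]
in two ways. If the loops are revealed along with $\eta$, one sees a side-swapping $\SLE_{\kappa'}(\kappa'-6)$, whose law involves $p$ but not $\rho$. A positive local martingale for this process gives an upper bound on $\p[A_R]$. If only $\eta$ is revealed, one sees a process whose law involves $\rho$ but not $p$. A second martingale gives a lower bound. Comparing the exponents shows that $\rho$ is at least the value in \eqref{eq:main}. After exchanging left and right, the same argument bounds $\kappa-6-\rho$ from below, and so bounds $\rho$ from above.

Thus only one bound is needed for each process. In particular, we never need to know how the loops are distributed given $\eta$, or what happens in the regions that the exploration cuts off.

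Here is how this relates to earlier work.
\begin{itemize}
\item The proof in \cite{MSW21} draws the CLE on a Liouville quantum gravity (LQG) surface. It uses conformal welding and imaginary geometry to show that boundary lengths evolve as stable processes, and it passes to quantum disks to compare their jump rates. Liu, Sun, Yu and Zhuang \cite{LSYZ} gave a second derivation, from conformal welding and the structure constants of Liouville conformal field theory. Both start, as we do, from \cite{MSW17}. We use no result of \cite{MSW21} or \cite{LSYZ}. We also do not reprove the description of quantum surfaces in \cite[Theorems 4.1 and 5.1]{MSW21}; our argument bypasses it.
\item Reading exponents from positive martingales of an exploration goes back to Lawler, Schramm and Werner, see for instance \cite{LSW}. Hypergeometric martingales for $\SLE_{\kappa}(\kappa-6)$ appear in \cite{SSW}. Miller and Werner \cite{MW26} recently proposed this as a general route to CLE formulas first obtained by LQG, and worked out the backbone exponent and annulus crossings as examples. Our upper bound is an instance of their strategy, and \eqref{eq:balance} below plays the role of their balance condition.
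\item The martingale in the lower bound is a known one. It belongs to the family of Schramm and Wilson \cite{SW}, and is written down in \cite[Section 2.1]{MWu}.
\end{itemize}
The contribution here is the martingale \eqref{eq:M} for the colored exploration, and the one-sided comparison that turns it into a proof of Theorem~\ref{thm:main}.

\subsection*{Outline}
\begin{itemize}
\item Section~\ref{S2} collects standard facts and states the input from \cite{MSW17}.
\item Section~\ref{S3} proves the upper bound, and Section~\ref{S4} the lower bound.
\item Section~\ref{S5} deduces the three statements above.
\end{itemize}

\section{SLE preliminaries}\label{S2}

Until Section~\ref{S5}, we fix $\kappa'\in(4,8)$ and $p\in(0,1)$. We write
\[
s=\frac4{\kappa'}=\frac\kappa4\in(\tfrac12,1),\qquad \theta=2s-1=\frac{\kappa-2}{2}\in(0,1),\qquad a(\lambda)=\frac{\lambda(\lambda+1-s)}{s}.
\]
The function $a$ is strictly increasing on $[0,\theta]$.

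\subsection{Loewner chains}

Let $\partial_tg_t(z)=2/(g_t(z)-W_t)$ be a Loewner chain generated by a continuous curve $\gamma$ started at $0$. Let $K_t$ be its closed hull, including the swallowed real points, and let $\rad(K_t)=\max_{z\in K_t}|z|$. We use three standard deterministic facts; see \cite[Chapters 3 and 4]{Law} for background.
\begin{enumerate}[(L1)]
\item $\rad(K_t)\le4\max(\sqrt t,\,\sup_{r\le t}|W_r|)$.
\item If $\rad(K_t)\le R$, then $g_t$ sends the leftmost and rightmost points of $K_t\cap\R$ into $[-2R,2R]$.
\item Fix $x\ge0$, and set $m_t=\max(\{x\}\cup(K_t\cap\R))$ and $V_t=g_t(m_t+)$. Then $V$ is continuous and non-decreasing, and $V\ge W$. On any time interval where $V>W$, the point $m_t$ does not move and $dV_t=2\,dt/(V_t-W_t)$. If $V_t=W_t$, then $\gamma(t)=m_t$.
\end{enumerate}

\subsection{The two driving processes}

Let $|X|$ be $\sqrt{\kappa'}$ times a Bessel process of dimension $2-\theta\in(1,2)$ started at $0$. Define $X$ by giving the excursions of $|X|$ independent signs, \emph{positive with probability $1-p$ and negative with probability $p$}. Since the dimension exceeds $1$, the integral $I_t:=\int_0^tdr/|X_r|$ is finite. The \emph{side-swapping $\SLE_{\kappa'}(\kappa'-6)$} of \cite{She} is the Loewner chain driven by
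\begin{equation}\label{eq:WO}
W_t=X_t+O_t,\qquad\text{where}\quad O_t=-\int_0^t\frac{2\,dr}{X_r}.
\end{equation}
The coloring parameter enters through the scale function of $X$, which is
\[
S(x)=\frac{x^\theta}{1-p}\quad(x\ge0),\qquad S(x)=-\frac{|x|^\theta}{p}\quad(x<0).
\]
We recall the reason.

\begin{lemm}\label{lem:bessel}
In the filtration of $X$, the process $S(X)$ is a martingale, and there is a Brownian motion $B$ such that $dX_t=\sqrt{\kappa'}\,dB_t+(\kappa'-4)\,dt/X_t$.
\end{lemm}

\begin{proof}
Let $r<t$, and condition on the past at time $r$. If $X$ vanishes in $[r,t]$, then the sign of $X_t$ comes from a fresh coin, so this event contributes $0$ to the mean of $S(X_t)$. The complementary event contributes $S(X_r)$, because $|X|^\theta$ stopped at its first zero after $r$ is a martingale. This proves the first claim. Since $1/\theta>1$, the function $S^{-1}$ has a locally absolutely continuous derivative. It\^o's formula therefore applies to $X=S^{-1}(S(X))$ with no local time term. Away from the zeros of $X$, it gives the Bessel equation.
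\end{proof}

For $\rho,\bar\rho>-2$, an $\SLE_\kappa(\rho;\bar\rho)$ is a continuous curve whose driving function $U$ satisfies, in integrated form,
\begin{equation}\label{eq:slerho}
dU_t=\sqrt\kappa\,d\widetilde B_t+\frac{\rho\,dt}{U_t-O^L_t}+\frac{\bar\rho\,dt}{U_t-O^R_t},\qquad dO^{j}_t=\frac{2\,dt}{O^j_t-U_t}\quad(j=L,R).
\end{equation}
Here $\widetilde B$ is a Brownian motion, and $O^L_t\le U_t\le O^R_t$, where $O^L_t$ and $O^R_t$ are the images of the leftmost and rightmost real points of the hull; see \cite[Section 2.2 and Theorem 1.3]{IG1}. By convention, $\SLE_\kappa(-2;\kappa-4)$ runs along $\R_-$ and $\SLE_\kappa(\kappa-4;-2)$ runs along $\R_+$.

\subsection{The interface and its loops}

The next statement is all that we use about CLE in the proof of Theorem~\ref{thm:main}. It comes from \cite{MSW17}, see in particular Theorem 7.2 there, and its proof does not involve LQG. The first part is what defines $\rho$. The path in the second part is called the full $\SLE_{\kappa'}^\beta(\kappa'-6)$ in that paper.

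\begin{theo}[\cite{MSW17}]\label{thm:input}
\leavevmode
\begin{enumerate}[(i)]
\item The interface $\eta$ is an $\SLE_\kappa(\rho;\kappa-6-\rho)$ for some $\rho\in[-2,\kappa-4]$.
\item Walk along $\eta$, and go once around each loop when it is first met, counterclockwise if it is blue and clockwise if it is red. This defines a continuous path, whose Loewner chain towards $\infty$ is the side-swapping process \eqref{eq:WO}. The excursion intervals of $X$ are the intervals of capacity time during which a loop is being traced. Positive excursions correspond to blue loops.
\end{enumerate}
\end{theo}

From now on, $(K_t)$ denotes this chain, and $\gamma$ is the path with its pieces hidden from $\infty$ erased, parameterized by capacity.

\begin{lemm}\label{lem:tip}
Almost surely, for every $t$ with $X_t=0$, there is an $r$ such that $\gamma(t)=\eta(r)$ and $\sup_{[0,r]}|\eta|\le\rad(K_t)$.
\end{lemm}

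\begin{proof}
If an excursion of $X$ starts at $t$, then the path is about to leave $\eta$ to trace a loop. It has already visited the earlier part of $\eta$, so the claim holds. Any other zero of $X$ is a decreasing limit of such times. The corresponding values of $r$ decrease as well, and the claim passes to the limit by continuity.
\end{proof}

\begin{rema}\label{rem:mirror}
Reflect the picture in the imaginary axis and exchange the colors. This replaces $X$ by $-X$, and gives a pair $(\eta,\gamma)$ that satisfies Theorem~\ref{thm:input} with $1-p$ and $\kappa-6-\rho$ in place of $p$ and $\rho$.
\end{rema}

\section{The upper bound from the loops}\label{S3}

\subsection{The setup and the statement}

As $\lambda$ increases from $0$ to $\theta$, the ratio $\sin(\pi(\theta-\lambda))/\sin(\pi\lambda)=\sin(\pi\theta)\cot(\pi\lambda)-\cos(\pi\theta)$ decreases strictly from $\infty$ to $0$. There is therefore a unique $\lambda=\lambda(p)\in(0,\theta)$ such that
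\begin{equation}\label{eq:balance}
(1-p)\sin(\pi\lambda)=p\sin(\pi(\theta-\lambda)),
\end{equation}
and $\lambda(1-p)=\theta-\lambda(p)$. In this section, $\lambda=\lambda(p)$ and $a=a(\lambda)$.

\begin{prop}\label{prop:upper}
There is a constant $C$ such that $\p[A_R]\le CR^{-a}$ for all $R>0$.
\end{prop}

Define $m_t$ and $V_t$ from the chain $(K_t)$ as in (L3), with $x=1$, and set
\[
Y_t=V_t-O_t,\qquad T=\inf\{t:Y_t=0\}.
\]
One can think of $Y_t$ as the conformal length of the blue boundary arc that runs from the root of the current loop to $m_t$. We have $(X_0,Y_0)=(0,1)$ and $Y-X=V-W\ge0$. At times before $T$ at which $X_t\notin\{0,Y_t\}$,
\begin{equation}\label{eq:dY}
dY_t=\Bigl(\frac2{Y_t-X_t}+\frac2{X_t}\Bigr)dt=\frac{2Y_t\,dt}{X_t(Y_t-X_t)}.
\end{equation}

\begin{lemm}\label{lem:T}
If $T<\infty$, then $X_T=0$. If moreover $R>\rad(K_T)$, then $A_R$ does not occur.
\end{lemm}

\begin{proof}
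We have $X_T\le Y_T=0$. If $X_T<0$, then just before $T$, \eqref{eq:dY} is a linear equation for $Y$ with a bounded coefficient, and $Y$ could not reach $0$. So $X_T=0$ and $W_T=V_T$. By (L3), $\gamma(T)=m_T\in[1,\infty)$. By Lemma~\ref{lem:tip}, $\eta$ visits this point without going further than $\rad(K_T)$ from the origin.
\end{proof}

It remains to show that $K_T$ is rarely large. The martingale that does this is
\begin{equation}\label{eq:M}
M_t=Y_t^{a}\,f(X_t/Y_t),\qquad\text{where}\quad f(u)=\int_0^\infty(u+v)_+^{\lambda}\,v^{\theta-1-\lambda}(1+v)^{-s-\lambda}\,dv.
\end{equation}
The integral converges for all real $u$, since $\lambda<\theta$ and the integrand is $O(v^{s-2-\lambda})$ at infinity. The function $f$ is continuous, positive and increasing.

\subsection{An Euler integral}

The first part of the next lemma is Euler's classical method for solving the hypergeometric equation. The second part is the only place where \eqref{eq:balance} is used.

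\begin{lemm}\label{lem:f}
\leavevmode
\begin{enumerate}[(i)]
\item On $\R\setminus\{0\}$, the function $f$ is smooth and satisfies
\[
Hf:=u(1-u)f''+\bigl(1-\theta-(2-s)u\bigr)f'+\lambda(\lambda+1-s)f=0.
\]
In particular, $f'(1)=af(1)$.
\item There are smooth functions $f_0$ and $f_1$ on $\R$ such that $f=f_0+Sf_1$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Let $w(v)=v^{\theta-1-\lambda}(1+v)^{-s-\lambda}$, so that $\bigl(v(1+v)w\bigr)'=\bigl(\theta-\lambda+(s-2\lambda)v\bigr)w$. When $u+v>0$,
\begin{equation}\label{eq:exact}
w(v)\,H\bigl[(u+v)^\lambda\bigr]=-\lambda\,\partial_v\bigl[(u+v)^{\lambda-1}v(1+v)w(v)\bigr].
\end{equation}
To check this, put $z=u+v$, write $v(1+v)=z^2+(1-2u)z-u(1-u)$, and compare the coefficients of $z^{\lambda-2}$, $z^{\lambda-1}$ and $z^\lambda$.

For $u>0$, we differentiate under the integral sign and integrate \eqref{eq:exact} over $v\in(0,\infty)$. The bracket on the right is $O(v^{\theta-\lambda})$ at $0$ and $O(v^{s-1-\lambda})$ at $\infty$. Hence $Hf=0$.

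For $u<0$, the substitution $v=|u|/y$ gives
\[
f(u)=|u|^\theta\int_0^1(1-y)^\lambda\,y^{\lambda-s}\,(y+|u|)^{-s-\lambda}\,dy.
\]
If we temporarily let $\lambda$ vary, this expression is jointly analytic in $u<0$ and $\lambda>0$. When $\lambda>2$, we can differentiate twice under the original integral and integrate \eqref{eq:exact} over $(|u|,\infty)$, and there are again no boundary terms. So $Hf=0$ for $\lambda>2$, and then for all $\lambda>0$ by analyticity.

At $u=1$, the equation reads $-sf'(1)+saf(1)=0$.

(ii) The origin is a regular singular point of $H$ with exponents $0$ and $\theta\in(0,1)$. On each side of it, the solutions are spanned by $\varphi(u)$ and $|u|^\theta\psi(u)$, where $\varphi$ and $\psi$ are analytic on $(-1,1)$ and $\varphi(0)=\psi(0)=1$. Since $f$ is continuous, there are constants $C_\pm$ such that
\begin{equation}\label{eq:frob}
f(u)=f(0)\varphi(u)+C_\pm|u|^\theta\psi(u)\qquad\text{for }\pm u\in(0,1).
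\end{equation}
To find them, we differentiate \eqref{eq:M} once and substitute $v=|u|/y$. For $\pm u>0$, this gives
\[
|u|^{1-\theta}f'(u)=\lambda\int_{\{y>0,\ 1\pm y>0\}}(1\pm y)^{\lambda-1}\,y^{-\theta}\,(1+|u|/y)^{-s-\lambda}\,dy.
\]
As $u\to0$, the left side tends to $\pm\theta C_\pm$. The right side tends to a Beta integral by monotone convergence:
\[
\theta C_+=\lambda\,\frac{\Gamma(1-\theta)\Gamma(\theta-\lambda)}{\Gamma(1-\lambda)},\qquad
-\theta C_-=\lambda\,\frac{\Gamma(1-\theta)\Gamma(\lambda)}{\Gamma(1-\theta+\lambda)}.
\]
By the reflection formula and \eqref{eq:balance},
\[
-\frac{C_+}{C_-}=\frac{\sin(\pi\lambda)}{\sin(\pi(\theta-\lambda))}=\frac p{1-p}.
\]
The last term of \eqref{eq:frob} is therefore $cS(u)\psi(u)$ on both sides of $0$, with $c=(1-p)C_+$. Choose a smooth function $f_1$ that equals $c\psi$ near $0$. Then $f_0:=f-Sf_1$ equals $f(0)\varphi$ near $0$, and it is smooth elsewhere by (i).
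\end{proof}

\begin{rema}
The condition $(1-p)C_++pC_-=0$ says that $x_+^\lambda$ is harmonic on $(0,\infty)$ for the $\theta$-stable process with upward and downward jump rates in the ratio $(1-p):p$. The sines in \cite{MSW21} also come from stable processes, of index $4/\kappa'$, through the formula for the positivity parameter \cite[Chapter VIII]{Ber}.
\end{rema}

\subsection{The martingale}

\begin{lemm}\label{lem:M}
The process $M$ is a positive local martingale on $[0,T)$.
\end{lemm}

\begin{proof}
We stop when $Y$ reaches $1/n$, for arbitrary $n$. Let $G(x,y)=y^af(x/y)$. By Lemma~\ref{lem:f}(ii) and the homogeneity of $S$,
\[
G(x,y)=G_0(x,y)+S(x)G_1(x,y),
\]
where $G_0$ and $G_1$ are smooth on $\R\times(0,\infty)$. Apply It\^o's formula to $G_0(X,Y)$ and $G_1(X,Y)$, and then the product rule. By Lemma~\ref{lem:bessel}, $S(X)$ has no finite variation part. Its bracket with $X$ is absolutely continuous, by the Kunita--Watanabe inequality. So $M$ is a semimartingale, and its finite variation part is the sum of an absolutely continuous process and of $\int\partial_yG(X,Y)\,dV$.

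The last term is absolutely continuous too. Indeed, $dV=2\,dt/(V-W)$ on $\{V>W\}$. On $\{V=W\}$, we have $X=Y$, so that $\partial_yG=Y^{a-1}(af(1)-f'(1))=0$.

It is therefore enough to show that the drift of $M$ vanishes at Lebesgue-almost every time. The semimartingales $X$ and $Y-X$ both have bracket $\kappa't$, so by the occupation formula they spend zero time at $0$. On the open set of times where neither vanishes, we can apply It\^o's formula directly to $G$. With $u=X/Y$, Lemma~\ref{lem:bessel} and \eqref{eq:dY} give the drift
\[
Y^{a-2}\Bigl(\frac{\kappa'}2f''(u)+\frac{\kappa'-4}uf'(u)+\frac{2\,(af(u)-uf'(u))}{u(1-u)}\Bigr)=\frac{\kappa'\,Y^{a-2}}{2u(1-u)}\,Hf(u)=0.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

Let $\tau_R$ be the first time at which $|X|=R$, and let $\eps_R=\p[\tau_R<T]$. We first bound $\eps_R$. Let $t_R$ be the last zero of $X$ before $\tau_R$. Since $T$ can only be a zero of $X$, the event $\{\tau_R<T\}$ equals $\{t_R<T\}$, which is determined by the path of $X$ on $[0,t_R]$. Given $|X|$, the sign of the excursion that starts at $t_R$ is independent of all earlier signs. Hence
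\[
\p[\tau_R<T,\ X_{\tau_R}=R]=(1-p)\,\eps_R.
\]
On this event, $Y_{\tau_R}\ge X_{\tau_R}=R$, so that $M_{\tau_R}\ge f(0)R^a$. As $M_0=f(0)$, the maximal inequality for positive local martingales gives
\begin{equation}\label{eq:eps}
\eps_R\le\frac{R^{-a}}{1-p}.
\end{equation}

We now pass from $X$ to the hull. Let $\tau=\tau_R\wedge T$. By Lemma~\ref{lem:T}, $|X_\tau|$ equals $R$ if $\tau_R<T$ and $0$ otherwise. The processes $X_t^2-(3\kappa'-8)t$ and $|X_t|-(\kappa'-4)I_t$ are martingales, and $X$ is bounded up to time $\tau$. Optional stopping gives
\[
\E[\tau]=\frac{R^2\eps_R}{3\kappa'-8},\qquad \E[I_\tau]=\frac{R\,\eps_R}{\kappa'-4}.
\]
By Markov's inequality, outside an event of probability at most a constant times $\eps_R$, we have
\[
T<\tau_R,\qquad T\le R^2,\qquad I_T\le R.
\]
In that case, $|W|\le|X|+2I\le3R$ on $[0,T]$. Then $\rad(K_T)\le12R$ by (L1), and $A_{13R}$ does not occur by Lemma~\ref{lem:T}. Together with \eqref{eq:eps}, this proves the proposition. \qed

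\section{The lower bound from the interface}\label{S4}

We now forget the loops. One way for $A_R$ to occur is that $\eta$ reaches distance $R$ in a single excursion away from $\R_+$, and it is enough to estimate the probability of this.

\begin{prop}\label{prop:lower}
Let $\eta$ be an $\SLE_\kappa(\rho;\kappa-6-\rho)$ with $\rho\in(-2,\kappa-4)$, and let $\ell=(\rho+2)/2\in(0,\theta)$. There is a constant $c>0$ such that $\p[A_R]\ge cR^{-a(\ell)}$ for all $R\ge1$.
\end{prop}

\begin{proof}
Use the notation of \eqref{eq:slerho} with $\bar\rho=\kappa-6-\rho$, and set
\[
D=O^R-U,\qquad \Delta=O^R-O^L,\qquad Q=D\,\Delta^{\rho/2}.
\]
As long as $D>0$,
\[
dD=-\sqrt\kappa\,d\widetilde B+\Bigl(\frac{2+\bar\rho}D-\frac\rho{U-O^L}\Bigr)dt,\qquad d\log\Delta=\frac{2\,dt}{D\,(U-O^L)}.
\]
Therefore $dQ/Q=-\sqrt\kappa\,d\widetilde B/D+(2+\bar\rho)\,dt/D^2$. It follows that, while $D>0$, the process $N:=Q^\mu$ is a local martingale for
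\[
\mu=1-\frac{2(2+\bar\rho)}\kappa=\frac{\ell+1-s}s>0.
\]
Since $\Delta\ge D$ and $\rho<0$, we have $Q\le D^{\ell}$, and so
\begin{equation}\label{eq:N}
N\le D^{\mu\ell}=D^{a(\ell)}.
\end{equation}

The process $D$ is positive at almost every time, and $\eta$ is continuous. We can thus fix $t_0>0$ such that the event $E$ that $D_{t_0}>0$ and $\sup_{[0,t_0]}|\eta|<1$ has positive probability. Let $\sigma$ be the first zero of $D$ after $t_0$, and let $\xi$ be the first time at which $|\eta|=R$. On $E$, the rightmost real point of the hull is less than $1$ at time $t_0$, and by (L3) it does not move during $[t_0,\sigma)$. Hence $E\cap\{\xi<\sigma\}\subset A_R$.

By (L2), $D\le4R$ up to time $\xi$. So on $E$, \eqref{eq:N} shows that $N$ is a martingale bounded by $(4R)^{a(\ell)}$ between the times $t_0$ and $\sigma\wedge\xi$, and that it ends at $0$ if $\sigma\le\xi$. By optional stopping,
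\[
0<\E[N_{t_0}1_E]=\E[N_\xi\,1_{E\cap\{\xi<\sigma\}}]\le(4R)^{a(\ell)}\,\p[A_R].
\]
The left side does not depend on $R$, which completes the proof.
\end{proof}

\section{The formulas and their consequences}\label{S5}

\subsection{Proof of Theorem~\ref{thm:main}}

For $p=0$ and $p=1$, the interface runs along $\R_-$ and $\R_+$ respectively. Then $\rho=-2$ and $\rho=\kappa-4$, in agreement with \eqref{eq:main}.

Let $p\in(0,1)$. If $\rho=-2$, then $\p[A_R]=1$ for all $R$, which contradicts Proposition~\ref{prop:upper}. By Remark~\ref{rem:mirror}, $\rho=\kappa-4$ is excluded as well. So both propositions apply, and with $\ell=(\rho+2)/2$,
\begin{equation}\label{eq:both}
cR^{-a(\ell)}\le\p[A_R]\le CR^{-a(\lambda(p))}\qquad\text{for all }R\ge1.
\end{equation}
Since $a$ is strictly increasing, letting $R\to\infty$ gives $\ell\ge\lambda(p)$.

We now apply this conclusion to the mirror image of Remark~\ref{rem:mirror}. There $\ell$ becomes $(\kappa-4-\rho)/2=\theta-\ell$, and $\lambda(p)$ becomes $\lambda(1-p)=\theta-\lambda(p)$. We get $\theta-\ell\ge\theta-\lambda(p)$. Hence $\ell=\lambda(p)$, and \eqref{eq:balance} is exactly \eqref{eq:main}.

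Finally, \eqref{eq:balance} says that
\begin{equation}\label{eq:arg}
\frac\pi2(\rho+2)=\arg\bigl(1-p+p\,e^{i\pi\theta}\bigr).
\end{equation}
Since $e^{i\pi\theta}=-e^{i\pi\kappa/2}$, this is the second form of the formula. \qed

\subsection{The value of $q$ and the arm exponent}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
For $\kappa'\in(4,6)$, the value $\rho=-\kappa/2$ lies in $(-2,\kappa-4)$. With $y=\pi\kappa/4=4\pi/\kappa'$, the two sines in \eqref{eq:main} are then $\sin y$ and $\sin3y$. Therefore
\[
q(\kappa')=\frac1p=1+\frac{\sin3y}{\sin y}=4\cos^2y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
We now know that the two exponents in \eqref{eq:both} agree, so $\p[A_R]$ is comparable to $R^{-a(\lambda(p))}$ for every $\kappa'\in(4,8)$. The event in the corollary is the mirror image of $A_R$, and its exponent is $a(\theta-\lambda(p))$. For $\kappa'=6$, we have $s=2/3$ and $\theta=1/3$. Then $a(\theta-\lambda)=(1-3\lambda)(2-3\lambda)/6$, and \eqref{eq:arg} gives $\tan(\pi\lambda)=p\sqrt3/(2-p)$.
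\end{proof}

\end{document}
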